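\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathbb{D}}
\numberwithin{equation}{section}

\title[$A^p_\alpha$ classes and addition of constants]{$A^p_\alpha$ classes in the Dirichlet range: square roots and addition of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<\alpha<1$ and $p>0$, let $A^p_\alpha$ be the class of holomorphic functions on the unit disc with
\[
\int_{\D}|f(z)|^{p-2}|f'(z)|^2(1-|z|^2)^\alpha\,dA(z)<\infty.
\]
Dayan, Llinares and Monsalve-L\'opez proved that this class is not a vector space when $p\neq2$ and $\alpha+p>\frac12$. We give a short proof that needs only Parseval's identity and covers every $p\ne2$. It produces a bounded function $f\in A^p_\alpha$ such that $f+1\notin A^p_\alpha$.
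\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,p>0$, let $f$ be holomorphic on the unit disc $\D$, and write $M_p^p(r,f)$ for the mean of $|f|^p$ over the circle $|z|=r$. Following Brevig, Kulikov, Seip and Zlotnikov \cite{BKSZ}, we say that $f$ belongs to $A^p_\alpha$ if
\[
\|f\|_{\alpha,p}^p:=|f(0)|^p+\int_0^1\Big(\frac{d}{dr}M_p^p(r,f)\Big)(1-r^2)^{\alpha-1}\,dr
\]
is finite. One obtains the weighted Bergman spaces for $\alpha>1$ and the Hardy spaces for $\alpha=1$. The classes in the Dirichlet range $0<\alpha<1$ were introduced to place the contractive inequalities of Kulikov \cite{Kulikov} and Llinares \cite{Llinares} on a single scale.

By the Hardy--Stein identity (see \cite[Lemma 2.1]{BKSZ}), $f\in A^p_\alpha$ if and only if
\[
E_p(f):=\int_\D|f|^{p-2}|f'|^2\,d\mu<\infty,
\qquad d\mu(z):=(1-|z|^2)^\alpha\,dA(z),
\]
where $dA$ is normalized area measure and $E_p$ is zero on constants. We take this as our working definition. Clearly $A^p_\alpha$ contains the constants and is closed under scalar multiplication, and $A^2_\alpha$ is the usual Dirichlet-type space. For other exponents, additivity is not apparent.

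\begin{question}[{\cite[Problem 1]{BKSZ}}]\label{q:linear}
Given $0<\alpha<1$ and $p\neq2$, is the class $A^p_\alpha$ linear?
\end{question}

Dayan, Llinares and Monsalve-L\'opez \cite[Theorem 1.3]{DLM} showed that it is not, provided that $\alpha+p>\frac12$. They describe $A^p_\alpha$ through Poisson integrals and inner-outer factorization. Adapting a construction of Brown and Shields \cite{BS}, they then estimate the norms of the functions
\begin{equation}\label{eq:BS}
(1-z)^b\exp\Big(-a\frac{1+z}{1-z}\Big)
\end{equation}
as the parameters grow, in order to sum a binomial series in $A^2_\alpha$. The condition $\alpha+p>\frac12$ is what makes that series converge absolutely. They also point out that, for $p>2$ and $\alpha<\frac12$, one of the two summands in the counterexample may be taken constant \cite[Remark 3.5]{DLM}.

We prove their theorem without the restriction on $\alpha+p$, and with a constant summand in all cases.

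\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $p>0$, $p\neq2$. There is a bounded function $f\in A^p_\alpha$ such that $f+1\notin A^p_\alpha$. In particular, $A^p_\alpha$ is not a vector space.
\end{theorem}

The point is that adding a large constant to a bounded function makes the factor $|f|^{p-2}$ irrelevant, and so turns $E_p$ into $E_2$. To tell $E_p$ from $E_2$ we use the powers of a single function, which does not depend on $p$.

\begin{proposition}\label{prop:root}
Let $0<\alpha<1$. There is a bounded holomorphic function $F$ without zeros in $\D$ such that $E_2(F)=\infty$ and $E_4(F)<\infty$. In other words, $F^2$ belongs to $A^2_\alpha$ but $F$ does not.
\end{proposition}

The same function gives the following result, which is proved for $\alpha<\frac12$ in \cite[Corollary 3.3]{DLM}.

\begin{corollary}\label{cor:inclusion}
If $0<\alpha<1$ and $p>q>0$, then $A^p_\alpha\setminus A^q_\alpha$ contains a bounded function.
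\end{corollary}

Some of the ingredients come from earlier work. Passing between exponents by taking powers is the power trick of \cite[Theorem 2.4]{BKSZ} and \cite[(1.6)]{DLM}. From \cite{BS,DLM} we keep the idea of damping an oscillating factor by a power of $1-z$. Indeed, for $\alpha<\frac12$ the function \eqref{eq:BS} with $a=1$ and $b=\frac12-\alpha$ already satisfies Proposition \ref{prop:root}, by \cite[Proposition 3.1]{DLM}. Our oscillating factor is instead a sum of polynomials with widely separated spectra, a device familiar from Fej\'er's example of a divergent Fourier series \cite[Chapter VIII]{Zygmund}. It works for all $0<\alpha<1$, and the required norms can be read off from the coefficients.

Section \ref{sec:root} contains the construction of $F$. In Section \ref{sec:powers} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:inclusion}. Neither section relies on results from the papers cited above. Throughout, $0<\alpha<1$ is fixed, and $\simeq$ denotes comparability with constants depending only on $\alpha$ and $p$.

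\section{A square root that leaves $A^2_\alpha$}\label{sec:root}

Since $\int_\D|z|^{2n-2}\,d\mu=B(n,\alpha+1)\simeq n^{-1-\alpha}$, Parseval's identity gives the standard formula
\begin{equation}\label{eq:parseval}
E_2\Big(\sum_{n\ge0}a_nz^n\Big)\simeq\sum_{n\ge1}n^{1-\alpha}|a_n|^2 .
\end{equation}
We build $F$ from the polynomials $(1+z+\dots+z^{k-1})^2$, whose coefficients form a tent. Multiplication by $1-z$ leaves $2k$ coefficients equal to $\pm1$, while a second multiplication leaves only the three coefficients $1,-2,1$.

\begin{proof}[Proof of Proposition \ref{prop:root}]
Put $\rho:=2^{\alpha-1}<1$ and $M:=\sum_{k\geq1}k\rho^k$, and define
\[
u(z):=M+\sum_{k=1}^\infty\frac{\rho^k}{k}\,z^{4^k}\big(1+z+\dots+z^{k-1}\big)^2 .
\]
On $\D$ the $k$th term has modulus less than $k\rho^k$, so $|u-M|<M$. Hence $u$ and $F:=(1-z)u$ are bounded and have no zeros in $\D$. With $G:=(1-z)F$, we have
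\begin{align*}
F(z)&=M(1-z)+\sum_{k=1}^\infty\frac{\rho^k}{k}\,z^{4^k}\big(1+\dots+z^{k-1}-z^k-\dots-z^{2k-1}\big),\\
G(z)&=M(1-z)^2+\sum_{k=1}^\infty\frac{\rho^k}{k}\,z^{4^k}\big(1-2z^k+z^{2k}\big).
\end{align*}
In both series the $k$th term involves only powers $z^n$ with $4^k\le n<2\cdot4^k$. These ranges are disjoint, and $1\le n^{1-\alpha}\rho^{2k}\le2$ on the $k$th one. Thus \eqref{eq:parseval} gives
\[
E_2(F)\simeq1+\sum_{k=1}^\infty\frac{2k}{k^2}=\infty,
\qquad
E_2(G)\simeq1+\sum_{k=1}^\infty\frac{6}{k^2}<\infty .
\]
Finally, $FF'=u\,(1-z)F'=u\,(G'+F)$. Since $u$ and $F$ are bounded and $G'\in L^2(\mu)$, we conclude that $E_4(F)=\int_\D|FF'|^2\,d\mu<\infty$.
\end{proof}

\section{Membership of the powers of $F$ in $A^p_\alpha$}\label{sec:powers}

Take $F$ from Proposition \ref{prop:root} and multiply it by a positive constant so that $|F|\le1$. Then $E_t(F)$ is non-increasing in $t$, infinite at $t=2$ and finite at $t=4$. Hence there is $\tau\in[2,4]$ such that
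\begin{equation}\label{eq:threshold}
E_t(F)=\infty\quad\text{for }0<t<\tau,
\qquad
E_t(F)<\infty\quad\text{for }t>\tau .
\end{equation}
As $F$ has no zeros, it has a holomorphic power $F^b$ for each $b>0$, and the chain rule gives
\begin{equation}\label{eq:power}
E_p(F^b)=b^2\int_\D|F|^{pb-2}|F'|^2\,d\mu=b^2E_{pb}(F),\qquad p>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $p\ne2$, we can choose $b$ strictly between $\tau/p$ and $\tau/2$. Let $h:=F^b$. By \eqref{eq:power} and the bounds $1\le|h+2|\le3$,
\[
E_p(h)=b^2E_{pb}(F),
\qquad
E_p(h+2)\simeq E_2(h)=b^2E_{2b}(F).
\]
The numbers $pb$ and $2b$ lie on opposite sides of $\tau$. By \eqref{eq:threshold}, exactly one of $h$ and $h+2$ belongs to $A^p_\alpha$. If it is $h$, take $f=h/2$. If it is $h+2$, take $f=-(h+2)/2$. In either case $f$ is bounded and lies in $A^p_\alpha$, while $f+1$ does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inclusion}]
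If $\tau/p<b<\tau/q$, then \eqref{eq:threshold} and \eqref{eq:power} show that $F^b\in A^p_\alpha\setminus A^q_\alpha$.
\end{proof}

\begin{remark}
The series defining $u$ converges uniformly on $\overline\D$, where both $u$ and $1-z$ have non-negative real part. The powers $(1-z)^bu^b$ are therefore continuous on $\overline\D$, so the functions in Theorem \ref{thm:main} and Corollary \ref{cor:inclusion} belong to the disc algebra.
\end{remark}

\end{document}
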